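\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\loss}{loss}
\DeclareMathOperator{\Imag}{Im}

\title{Explicit tournaments with no good ranking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, in deterministic polynomial time, a tournament on $n$ vertices
in which every ranking is consistent with at most
$\frac12\binom n2+n^{3/2}(\log n)^{1/2+o(1)}$ arcs. In this problem of
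Erd\H os and Moon, the best excess previously proved for an explicit
tournament was $O(n^{3/2}\log n)$. The optimal order $n^{3/2}$, attained by
random tournaments, is not reached here. The main step is the construction of
sign matrices that beat Lindsey's bound on all $s\times s$ submatrices with
$s\le n\exp(-(\log n)^{1/2+o(1)})$. It rests on a tight frame of quadratic
phases in which every sparse sum of frame vectors is short. We also show that
some doubly regular tournaments have excess of order $n^{3/2}\log n$, so that
the earlier bound is sharp for that class.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a tournament on $n$ vertices. Write $T(u,v)=1$ and $T(v,u)=-1$ if
the arc joining $u$ and $v$ is directed from $u$ to $v$, and put $T(u,u)=0$.
A \emph{ranking} is a linear order $\prec$ of the vertices, and an arc from
$u$ to $v$ is \emph{consistent} with it if $u\prec v$. The largest number of
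arcs consistent with one ranking is $\frac12\binom n2+\frac12F(T)$, where
\[
F(T)=\max_{\prec}\sum_{u\prec v}T(u,v).
\]

Erd\H os and Moon \cite{EM} proved that a random tournament has
$F(T)=o(n^2)$. By the work of Spencer \cite{Sp1,Sp2} and Fernandez de la Vega
\cite{FV},\footnote{Both $a\ll b$ and $b\gg a$ mean $a=O(b)$, with an
absolute constant. All logarithms written $\log$ have base $2$.}
\begin{equation}\label{random}
n^{3/2}\ll\min_TF(T)\ll n^{3/2},
\end{equation}
and the upper bound again comes from a random tournament.

The problem of finding \emph{explicit} tournaments with small $F(T)$ goes back
to Erd\H os and Moon \cite{EM} and Spencer \cite{Sp3}. We call an object of
size $n$ explicit if a deterministic algorithm produces it in time $n^{O(1)}$.
Alon and Spencer \cite[Theorem 9.1.1]{AS} showed that Paley tournaments
satisfy
\begin{equation}\label{paley}
F(T)\ll n^{3/2}\log n,
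\end{equation}
and Alon \cite{Al} used these tournaments to prove that the feedback arc set
problem for tournaments is NP-hard. Satake \cite{Sa} extended \eqref{paley} to
all \emph{doubly regular} tournaments, that is, those with
$TT^{\mathsf T}=nI-J$, where $J$ is the all-ones matrix. As far as we know, no
explicit family has been shown to do better than \eqref{paley}.

The logarithm in \eqref{paley} counts dyadic scales. For an $n\times n$ matrix
$M$ and $1\le s\le n$, let
\[
\beta_M(s)=\frac1s\max_{|S|,|S'|\le s}
\Bigl|\sum_{u\in S}\sum_{v\in S'}M(u,v)\Bigr|.
\]
The argument of \cite{AS} can be put in the following form. A \emph{sign
matrix} is a matrix with entries $\pm1$.

\begin{prop}\label{dyadic}
Let $E$ be a nondecreasing function. Suppose that for every power of two $n$
there is an explicit $n\times n$ sign matrix $M_n$ with
\[
\sum_{s=1,2,4,\dots,n}\beta_{M_n}(s)\le\sqrt n\,E(n).
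\]
Then for every $n$ there is an explicit tournament on $n$ vertices with
$F(T)\le7n^{3/2}E(n)$.
\end{prop}

\begin{proof}
Let $T_1$ be a single vertex. Form $T_{2n}$ from two copies of $T_n$, directing
the arcs between them according to $M_n$. Given a ranking of $T_{2n}$, each
pair of vertices lies in opposite halves of exactly one dyadic interval of
ranks. There are $n/s$ dyadic intervals of length $2s$. In each of them, the
arcs that join different halves and different copies contribute at most
$2s\beta_{M_n}(s)$. Hence $F(T_{2n})\le2F(T_n)+2n^{3/2}E(n)$, and induction
gives $F(T_{2n})\le7n^{3/2}E(n)$. For other orders, delete vertices. This does
not increase $F$, since a deleted vertex can be put back either first or last
with a nonnegative contribution.
\end{proof}

For a Hadamard matrix, Lindsey's lemma gives $\beta_M(s)\le\|M\|=\sqrt n$ for
all $s$, where $\|M\|$ is the operator norm. This yields \eqref{paley}. The
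trivial estimate $\beta_M(s)\le s$ is better only for $s<\sqrt n$, and no sign
matrix has norm below $\sqrt n$. To improve the order of \eqref{paley} in this
way, one must therefore beat the spectral estimate at almost all scales,
including $s=n^{1-\eps}$ for every fixed $\eps>0$. We do this, and obtain the
following.

\begin{thm}\label{thmT}
There is an absolute constant $C$ such that, for every $n\ge4$, there is an
explicit tournament $T$ on $n$ vertices with
\[
F(T)\le n^{3/2}(\log n)^{1/2}\exp\bigl(C\sqrt{\log\log n}\bigr).
\]
\end{thm}

\begin{thm}\label{thmM}
There is an absolute constant $C$ such that, for every $n\ge4$, there is an
explicit $n\times n$ sign matrix $M$ with
\[
\beta_M(s)\le\sqrt n\,
\frac{(\log n)^{1/2}\exp\bigl(C\sqrt{\log\log n}\bigr)}{\log(2n/s)}
\qquad(1\le s\le n).
\]
\end{thm}

The sum of $1/\log(2n/s)$ over powers of two $s\le n$ is $O(\log\log n)$. Thus
Theorem~\ref{thmT} follows from Theorem~\ref{thmM} and
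Proposition~\ref{dyadic}.

\begin{remark}
Theorem~\ref{thmT} halves the exponent of the logarithm separating
\eqref{paley} from \eqref{random}. It does not remove the logarithm, and an
explicit tournament with $F(T)\ll n^{3/2}$ remains unknown.
\end{remark}

It is natural to ask whether \eqref{paley} is merely a wasteful estimate for
doubly regular tournaments. For general directed graphs, Charikar, Makarychev
and Makarychev \cite{CMM} showed that the advantage of the best ranking can
exceed the cut norm by a logarithmic factor. We find the same behavior among
the doubly regular tournaments that come from Muzychuk's difference sets
\cite{Mu}. This is the family of difference sets used in \cite{Sa}, taken here
in characteristic three.

\begin{thm}\label{thmD}
Let $n=27^r$ with $r$ odd. There is a doubly regular tournament $T$ on $n$
vertices with $F(T)\ge\frac1{250}\,n^{3/2}\log n$.
\end{thm}

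Sections \ref{sec:con}--\ref{sec:main} contain the proof of
Theorem~\ref{thmM}. Section~\ref{sec:drt}, which is independent of them,
contains the proof of Theorem~\ref{thmD}.

\section{Construction of the matrix in Theorem~\ref{thmM}}\label{sec:con}

After enlarging $C$, we may assume that $n$ is sufficiently large. Put
\[
L=\log n,\qquad \kappa=\lceil\sqrt{\log L}\,\rceil,\qquad R=2^\kappa,
\]
\[
q=2^{R/4},\qquad d=4R,\qquad h=2^{4R^2}.
\]
Then $R^\kappa\ge L$ and $q^d=2^{R^2}$. We will often use that $L$ exceeds any
fixed power of $R$, and $q$ exceeds any fixed power of $L$. A factor
$R^{O(1)}$ is acceptable in Theorem~\ref{thmM}.

Write $\FF=\FF_q$. On a finite field of characteristic two, let
$e(x)=(-1)^{\tr x}$, where $\tr$ is the absolute trace. All our fields have at
most $n$ elements and can be constructed by exhaustive search. Let
\[
A=\FF_h^*\times\FF_{h^2},\qquad X=\{1,\dots,R\}\times\FF_h\times\FF_{h^2}.
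\]

Let $k$ be the largest integer with $(32R)^{k+1}\le L/R^2$, and put $m=R^k$.
Then $1\le k\le\kappa$, so $32^k\le R^5$ and
\begin{equation}\label{msize}
m\le L\le R^{10}m,\qquad |A|^k\ge h^{3k}/2.
\end{equation}
Put $N_0=|X|^k|A|^kq^{1+kd}$, and note that $\log N_0\ll\kappa R^2$. Let
$\ell$ be the largest even integer with $N_0q^\ell\le n$. Let $\nu\ge0$ be the
least integer for which $N=2^\nu N_0q^\ell$ is at least $n$. Then
\begin{equation}\label{sizes}
N<2n\le2^{R^3}q^\ell,\qquad 2^\nu<2q^2,\qquad 3L/R\le\ell\le L.
\end{equation}
Define
\[
\Omega=X^k\times\FF^\ell,\qquad \cC=\FF\times\FF^{kd}\times\FF_2^\nu,
\]
so that $|\Omega|=mh^{3k}q^\ell$ and $N=|\Omega|\,|A|^k|\cC|$. The
\emph{class} of $\omega=(x_1,\dots,x_k,\alpha)\in\Omega$ consists of all
elements with the same $x_1,\dots,x_k$ and the same first $kd$ coordinates of
$\alpha$.

The central part of the construction is a tight frame of quadratic phases.

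\begin{lem}\label{main}
There is an explicit real matrix $\Phi$, with rows indexed by
$A^k\times\FF^\ell$ and columns indexed by $\Omega$, having the following
properties.
\begin{enumerate}
\item[(i)] The entry in row $(a,\xi)$ and column
$\omega=(x_1,\dots,x_k,\alpha)$ is
\[
(h^{3k}q^\ell)^{-1/2}\,\sigma_\omega(a)\,
e\bigl(Q_\omega(\xi)+\alpha\cdot\xi\bigr).
\]
Here $\sigma_\omega(a)=\pm1$, and $Q_\omega$ is a quadratic form over $\FF$
that depends only on the class of $\omega$. Both are explicit.
\item[(ii)] $\Phi\Phi^{\mathsf T}=mI$.
\item[(iii)] If $S\subset\Omega$, $1\le s\le n$ and $|S|\le s$, then
\[
\|\Phi1_S\|_2^2\le\frac{R^{18}m}{\log(2n/s)}\,|S|.
\]
\end{enumerate}
\end{lem}

Property (ii) alone gives $\|\Phi1_S\|_2^2\le m|S|$. The device of testing a
matrix of quadratic phases on vectors with entries $0$ and $1$ is taken from
Bourgain, Dilworth, Ford, Konyagin and Kutzarova \cite{BDFKK}. We do not pass
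from such vectors to general sparse vectors, since that step would lose the
logarithm gained in (iii).

The second lemma turns the frame into a sign matrix. For a real function $u$
on $\Omega\times A^k\times\cC$, write $u_{a,c}=u(\cdot,a,c)$ and
$\|u\|_\Phi^2=\sum_{a,c}\|\Phi u_{a,c}\|_2^2$.

\begin{lem}\label{round}
Let $\Phi$ satisfy {\rm(i)} and {\rm(ii)}. There is an explicit sign matrix
$M$, with rows and columns indexed by $\Omega\times A^k\times\cC$, such that
\[
|u^{\mathsf T}Mv|\ll R^2\sqrt{N/m}\,\|u\|_\Phi\|v\|_\Phi
+\frac{\sqrt N}{L}\,\|u\|_2\|v\|_2
\]
for all real vectors $u,v$.
\end{lem}

To deduce Theorem~\ref{thmM}, let $u,v$ be indicators of sets of size at most
$s\le n$. Applying (iii) to each $u_{a,c}$ gives
$\|u\|_\Phi^2\le R^{18}ms/\log(2n/s)$, and the same holds for $v$. By
\eqref{msize} and \eqref{sizes},
\[
\frac{|u^{\mathsf T}Mv|}{s}\ll
\frac{R^{20}\sqrt{nm}}{\log(2n/s)}+\frac{\sqrt n}L
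\ll\frac{R^{20}\sqrt{nL}}{\log(2n/s)}.
\]
Any $n\times n$ submatrix of $M$ therefore has the required property.

The idea behind Lemma~\ref{main} is as follows. We construct $R$ isometries
such that, for a sparse vector, the $r$-th one breaks each coordinate into
about $q^{rt}$ pieces of equal size, where $t$ is a parameter. The total
squared error in all $R$ images is only a constant multiple of the squared
norm of the vector. The pieces of one coordinate have very different sizes in
different images, so a vector with entries $0$ and $1$ can correlate with them
for at most one $r$. This gains a factor of order $R$, and $k$ such steps are
composed.

\section{Rounding to a sign matrix}\label{sec:round}

We need a deterministic form of the norm bound for matrix series with random
signs. It is obtained by the method of pessimistic estimators, as in Wigderson
and Xiao \cite{WX}. We use the following consequence of Lieb's concavity
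theorem \cite[Corollary 3.3 and Lemma 4.3]{Tro}: if $H,Y$ are real symmetric
matrices and $\eps$ is a uniform random sign, then
\begin{equation}\label{lieb}
\EE\,\Tr\exp(H+\eps Y)\le\Tr\exp(H+Y^2/2).
\end{equation}

\begin{lem}\label{signs}
For $j=1,2$, let $Y_{j,1},\dots,Y_{j,p}$ be rational $n_j\times n_j$ matrices,
and let $s_j>0$ be rational. Suppose that both
$\sum_iY_{j,i}Y_{j,i}^{\mathsf T}$ and $\sum_iY_{j,i}^{\mathsf T}Y_{j,i}$ have
norm at most $s_j^2$. Then one can find, in deterministic polynomial time,
signs $\eps_1,\dots,\eps_p$ such that
\[
\Bigl\|\sum_i\eps_iY_{j,i}\Bigr\|\ll s_j\sqrt{\log(2n_j)}\qquad(j=1,2).
\]
\end{lem}

\begin{proof}
Put $\lambda_j=\lceil\sqrt{\log(2n_j)}\,\rceil$ and
\[
Z_{j,i}=\frac{\lambda_j}{s_j}
\begin{pmatrix}0&Y_{j,i}\\Y_{j,i}^{\mathsf T}&0\end{pmatrix},
\]
so that $\|\sum_iZ_{j,i}^2\|\le\lambda_j^2$. When $r$ signs have been chosen,
let
\[
P_r=\sum_{j=1}^2\frac{\exp(-\lambda_j^2/2)}{2n_j}
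\Tr\exp\Bigl(\sum_{i\le r}\eps_iZ_{j,i}+\frac12\sum_{i>r}Z_{j,i}^2\Bigr).
\]
Then $P_0\le2$. By \eqref{lieb}, one choice of the next sign gives
$P_{r+1}\le P_r$. The matrices in the exponents have polynomially bounded
norm, so both candidates for $P_{r+1}$ can be computed to within $1/(2p)$ from
the exponential series in polynomial time. Taking the smaller computed value
at each step, we reach $P_p\le3$. Consequently
\[
\frac{\lambda_j}{s_j}\Bigl\|\sum_i\eps_iY_{j,i}\Bigr\|
\le\frac{\lambda_j^2}2+\ln(6n_j).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{round}]
Let $Q_0(\xi)=\xi_1\xi_2+\dots+\xi_{\ell-1}\xi_\ell$. If $c\in\cC$ has first
two components $\theta\in\FF$ and $\zeta\in\FF^{kd}$, extend $\zeta$ by zeros
to a vector in $\FF^\ell$ and put
$\chi_c(\xi)=e(\theta Q_0(\xi)+\zeta\cdot\xi)$. Then
$\chi_{c+c'}=\chi_c\chi_{c'}$. For $\omega,\omega'\in\Omega$ with last
components $\alpha,\alpha'$, define
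\[
G_c(\omega,\omega')=q^{-\ell/2}\sum_{\xi\in\FF^\ell}\chi_c(\xi)\,
e\bigl(Q_\omega(\xi)+Q_{\omega'}(\xi)+(\alpha+\alpha')\cdot\xi\bigr).
\]
Call $(\omega,\omega',\theta)$ \emph{singular} if the bilinear form
$Q(\xi+\eta)+Q(\xi)+Q(\eta)$ belonging to $Q=Q_\omega+Q_{\omega'}+\theta Q_0$
is degenerate. Its determinant is a polynomial of degree $\ell$ in $\theta$,
so each pair $\omega,\omega'$ is singular for at most $\ell$ values of
$\theta$. In the nonsingular case, squaring the Gauss sum shows that
$G_c(\omega,\omega')=\pm1$.

With signs $\eps_{a,b,c,c'}$ to be chosen, let $M_0$ have the entry
\[
\eps_{a,b,c,c'}\,\sigma_\omega(a)\,\sigma_{\omega'}(b)\,
G_{c+c'}(\omega,\omega')
\]
in row $(\omega,b,c)$ and column $(\omega',a,c')$. Call this position singular
if $(\omega,\omega',\theta)$ is singular, where $\theta$ is the first
component of $c+c'$. We obtain $M$ from $M_0$ by replacing the entry in each
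singular position by a new sign, also to be chosen. Thus $M$ is a sign matrix.

Let $E_{a,b}$ be the matrix $(\eps_{a,b,c,c'})_{c,c'\in\cC}$. By (i),
\begin{multline*}
u^{\mathsf T}M_0v=h^{3k}q^{\ell/2}\sum_{a,b,\xi}\sum_{c,c'}
\eps_{a,b,c,c'}\,\chi_c(\xi)\chi_{c'}(\xi)\\
\times(\Phi u_{b,c})(a,\xi)\,(\Phi v_{a,c'})(b,\xi).
\end{multline*}
Since $h^{6k}q^\ell|\cC|\le2N/m$ by \eqref{msize}, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{M0}
|u^{\mathsf T}M_0v|\le\sqrt{2N/m}\;
\frac{\max_{a,b}\|E_{a,b}\|}{|\cC|^{1/2}}\,\|u\|_\Phi\|v\|_\Phi.
\end{equation}

Both $\bigoplus_{a,b}E_{a,b}$ and $M-M_0$ depend linearly on the signs, with
rational coefficients. We apply Lemma~\ref{signs} to these two series. The
first has order $|A|^{2k}|\cC|\le2^{R^3}$, and its two sums of squares equal
$|\cC|I$.

Consider the second series. Each row and column contains at most $\ell N/q$
singular positions, so the new signs contribute at most $\ell N/q$ to the norm
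of either sum of squares. Let $Y_{a,b,c,c'}$ be the coefficient of
$\eps_{a,b,c,c'}$. The matrix $\sum Y_{a,b,c,c'}Y_{a,b,c,c'}^{\mathsf T}$ is
block diagonal with respect to $(b,c)$. The quadratic form of any one block,
evaluated at $w\in\RR^\Omega$, is
\[
\Sigma=\sum_{a\in A^k}\sum_{c''\in\cC}\sum_{\omega'\in\Omega}
\Bigl(\sum_{\omega:\,(\omega,\omega',\theta)\text{ singular}}
w(\omega)\sigma_\omega(a)G_{c''}(\omega,\omega')\Bigr)^2,
\]
where $\theta,\zeta$ denote the first two components of $c''$.

Fix $\theta$, the third component of $c''$, and the class of $\omega'$. This
fixes $Q_{\omega'}$ and the range of $\omega$ in the inner sum. Let $w'$ be
the restriction of $w$ to that range. The inner sum equals
\[
h^{3k/2}\sum_\xi e\bigl(Q_{\omega'}(\xi)+\theta Q_0(\xi)
+(\alpha'+\zeta)\cdot\xi\bigr)\,(\Phi w')(a,\xi).
\]
As $\omega'$ runs over its class and $\zeta$ over $\FF^{kd}$, the vector
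$\alpha'+\zeta$ runs once over $\FF^\ell$. By Parseval's identity and (ii),
the sum of the squares over $a,\omega',\zeta$ is
\[
h^{3k}q^\ell\|\Phi w'\|_2^2\le|\Omega|\,\|w'\|_2^2.
\]
The sum of $\|w'\|_2^2$ over $\theta$ is at most $\ell\|w\|_2^2$, and there
are $mh^{3k}q^{kd}$ classes. Hence
\[
\Sigma\le2^\nu mh^{3k}q^{kd}\,\ell\,|\Omega|\,\|w\|_2^2
\le\frac{2\ell mN}q\|w\|_2^2.
\]
Exchanging rows and columns gives the same bound for
$\sum Y_{a,b,c,c'}^{\mathsf T}Y_{a,b,c,c'}$.

Lemma~\ref{signs} now supplies signs for which
\[
\max_{a,b}\|E_{a,b}\|\ll R^2|\cC|^{1/2},\qquad
\|M-M_0\|\ll\Bigl(\frac{\ell mNL}q\Bigr)^{1/2}\le\frac{\sqrt N}L.
\]
Together with \eqref{M0}, this proves the lemma.
\end{proof}

\section{Subspaces that separate the points of a sparse set}\label{sec:sub}

In this section and the next, $g$ and $t$ are integers with
\begin{equation}\label{gt}
2L/R\le g\le L,\qquad R^2\le t\le L/R^2,\qquad t\text{ even}.
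\end{equation}
In particular, $d+Rt<g$.

The \emph{bias} of a random element $\gamma$ of $\FF_2^p$ is the largest value
of $|\EE\chi(\gamma)|$ over nontrivial characters $\chi$. We use a
construction of Alon, Goldreich, H{\aa}stad and Peralta \cite{AGHP}. If $y,z$
are independent and uniform in $\FF_{2^u}$, then
\begin{equation}\label{bias}
\gamma=\bigl(\tr(y^iz)\bigr)_{0\le i<p}\quad\text{has bias at most }p2^{-u}.
\end{equation}
Indeed, $\EE\chi(\gamma)$ is the probability that $y$ is a root of a fixed
nonzero polynomial of degree less than $p$. This construction uses $2u$ random
bits.

For a function $\mu\ge0$ on a finite vector space of characteristic two, let
$\delta(\mu)$ be the density of its support, and put
\[
\ov(\mu,\gamma)=\sum_v\min\bigl(\mu(v),\mu(v+\gamma)\bigr).
\]

\begin{lem}\label{mixing}
If $|\EE\chi(\gamma)|\le\eps$ for all but at most $P$ characters $\chi$, then
\[
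\EE\ov(\mu,\gamma)\le\bigl(\eps+P\delta(\mu)\bigr)\|\mu\|_1.
\]
\end{lem}

\begin{proof}
Let $G$ be the space, and let $Z$ be a subset of the support of $\mu$. By
Fourier inversion and Parseval's identity,
\[
\EE|Z\cap(Z+\gamma)|=\frac1{|G|}\sum_\chi
\Bigl|\sum_{z\in Z}\chi(z)\Bigr|^2\EE\chi(\gamma)
\le\eps|Z|+P\delta(\mu)|Z|.
\]
Take $Z=\{\mu>\lambda\}$ and integrate over $\lambda>0$.
\end{proof}

We need two families of subspaces. The first has very few exceptional members.
Identify $X$ with $\{1,\dots,R\}\times\{0,1\}^{12R^2}$, and identify
$(g-d)\times d$ matrices over $\FF$ additively with binary vectors of length
at most $R^2L$. Applying \eqref{bias} to the second component of $x\in X$, we
obtain matrices $\Gamma_x$ whose distribution has bias at most
$R^2L2^{-6R^2}$. Let
\[
V_x=\{(b,\Gamma_xb):b\in\FF^d\}\subset\FF^g.
\]

\begin{lem}\label{first}
Let $\mu\ge0$ be a function on $\FF^g$ with $\delta(\mu)\le q^{-t}$. For
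$v\in\FF^g$, let $B(v)$ be the set of $x\in X$ such that $\mu(v')\ge\mu(v)$
for some $v'\in v+V_x$ other than $v$. Then
\[
\sum_{v:\,|B(v)|>h^2}\mu(v)\le\frac{\|\mu\|_1}R.
\]
\end{lem}

\begin{proof}
Fix $b\ne0$ and let $x$ be uniform. The map $\Gamma\mapsto\Gamma b$ is onto,
so $\Gamma_xb$ also has bias at most $R^2L2^{-6R^2}$. Thus Lemma~\ref{mixing}
applies to $(b,\Gamma_xb)$ with $P=q^d$. Since $q^{d-t}\le2^{-6R^2}$, we get
\begin{align*}
\sum_v|B(v)|\,\mu(v)&\le\sum_{b\ne0}\sum_{x\in X}
\ov\bigl(\mu,(b,\Gamma_xb)\bigr)\\
&\le q^dRh^3(R^2L+1)2^{-6R^2}\|\mu\|_1.
\end{align*}
As $q^dh=2^{5R^2}$, the right side is at most $h^2\|\mu\|_1/R$.
\end{proof}

The second family consists of much larger subspaces, and it is only required
to work on average. For a subspace $W$, write
\[
\loss(\mu,W)=\|\mu\|_1-\sum_{D}\max_{v\in D}\mu(v),
\]
where $D$ runs over the cosets of $W$. The construction follows Trevisan's
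extractor \cite{Tre}, with the designs of Nisan and Wigderson \cite{NW}.

\begin{lem}\label{second}
For $1\le r\le R$ and $b\in\FF^d$ there are explicit $\FF$-subspaces
$W_{r,b}\subset\FF^{g-d}$ of dimension $rt$ with the following property. If
$\mu\ge0$ is a function on $\FF^{g-d}$ with $\delta(\mu)\le q^{-2R^2t}$, then
\[
q^{-d}\sum_b\loss(\mu,W_{r,b})\le\frac{\|\mu\|_1}R\qquad(1\le r\le R).
\]
\end{lem}

\begin{proof}
Put $\tau=rt$. Since $\tau\le R^\kappa$, we may take
$S_1,\dots,S_\tau\subset\FF_R^2$ to be the graphs of distinct polynomials of
degree less than $\kappa$. Each has $R$ points, and any two have fewer than
$\kappa$ points in common. As $q^d=2^{R^2}$, we may regard $b$ as a family of
bits indexed by $\FF_R^2$. By \eqref{bias} there is an explicit map
$\gamma:\{0,1\}^R\to\FF^{g-d-\tau}$ whose value at a uniform point has bias at
most $RLq^{-2}$. Let
\[
v_i=\bigl(\mathbf e_i,\gamma(b|_{S_i})\bigr)\in\FF^\tau\times\FF^{g-d-\tau}
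\qquad(1\le i\le\tau),
\]
where $\mathbf e_i$ is the $i$-th basis vector. These vectors are linearly
independent. Let $W_i$ be the span of the first $i$ of them, and put
$W_{r,b}=W_\tau$.

Fix $i$ and the bits of $b$ outside $S_i$. Each $v_j$ with $j<i$ then has at
most $2^\kappa=R$ possible values. Let $W^*$ be the span of all these values.
Then $\dim W^*\le R\tau$, and $W_{i-1}\subset W^*$ for every choice of the
remaining bits. Let $\mu^*$ be the function obtained by averaging $\mu$ over
each coset of $W^*$.

For a coset $D$ of $W_{i-1}$, let $p(D)=\max_D\mu$. Passing from $W_{i-1}$ to
$W_i$ merges these cosets in groups of $q$, and one largest value of $p$
survives in each group. Therefore
\begin{align*}
\loss(\mu,W_i)-\loss(\mu,W_{i-1})
&\le\sum_{a\in\FF^*}\sum_D\min\bigl(p(D),p(D+av_i)\bigr)\\
&\le\sum_{a\in\FF^*}\ov(\mu^*,av_i).
\end{align*}
For the second inequality, collect the $D$ lying in one coset $D^*$ of $W^*$.
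Their contribution is at most the total mass of $\mu$ on $D^*$, and also at
most its total mass on $D^*+av_i$.

Now average over the bits in $S_i$, on which $\mu^*$ does not depend.
Lemma~\ref{mixing} applies to $av_i$ with $\eps=RLq^{-2}$ and $P=q^\tau$, and
\[
P\delta(\mu^*)\le q^{\tau+R\tau-2R^2t}\le q^{-2}.
\]
The mean increase of the loss at step $i$ is thus at most
$(RL+1)q^{-1}\|\mu\|_1$. The initial loss is zero and there are $\tau\le L$
steps, so the lemma follows.
\end{proof}

\section{An operator that disperses magnitudes}\label{sec:level}

Lemma~\ref{first} allows $h^2$ exceptional indices among $Rh^3$, which is more
than the square root of their number. To control them we use the characters of
an elliptic cone. K\"ummerle and Mixon \cite{KM} obtained restricted
isometries with sparsity exponent $2/3$ from the corresponding frame in odd
characteristic. We need only an upper bound. It follows from the sign of the
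Fourier transform of the cone, as in the restriction estimate of Koh, Lee and
Pham \cite{KLP}.

Here $\Tr$ and $\Nm$ denote the trace and norm from $\FF_{h^2}$ to $\FF_h$.
Fix distinct $\rho_1,\dots,\rho_R\in\FF_h$. For $x=(r,u,v)\in X$, write
$r(x)=r$ and define $\phi_x\in\RR^A$ by
\[
\phi_x(\xi,\eta)=h^{-3/2}\,
e\bigl(u\xi+\Tr(v\eta)+\rho_r\Nm(\eta)/\xi\bigr).
\]

\begin{lem}\label{cone}
Let $z\in\RR^A$. For each $r$,
$\sum_{r(x)=r}\langle\phi_x,z\rangle^2=\|z\|_2^2$. If $B\subset X$ and
$|B|\le h^2$, then $\sum_{x\in B}\langle\phi_x,z\rangle^2\le4\|z\|_2^2$.
\end{lem}

\begin{proof}
The first assertion is orthogonality of characters. For the second, we show
that $\langle\phi_x,\phi_{x'}\rangle\le h^{-2}$ whenever $x\ne x'$. This inner
product has the form
\[
h^{-3}\sum_{\xi\ne0}e(u\xi)\sum_\eta
e\bigl(\Tr(v\eta)+\rho\Nm(\eta)/\xi\bigr),\qquad(\rho,u,v)\ne0.
\]
If $\rho=0$, it equals $0$ or $-1/h$. Let $\rho\ne0$. The norm takes each
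nonzero value $h+1$ times, so $\sum_\eta e(\lambda\Nm\eta)=-h$ for
$\lambda\in\FF_h^*$. On completing the square, the inner sum becomes
$-h\,e(\xi\Nm(v)/\rho)$. The inner product is then
\[
-h^{-2}\sum_{\xi\ne0}e\bigl(\xi(u+\Nm(v)/\rho)\bigr)\le h^{-2}.
\]
Also $\|\phi_x\|_2\le1$. Hence, for nonnegative coefficients $c_x$,
\[
\Bigl\|\sum_{x\in B}c_x\phi_x\Bigr\|_2^2
\le\|c\|_2^2+h^{-2}\|c\|_1^2\le2\|c\|_2^2.
\]
Splitting real coefficients into positive and negative parts gives the bound
$4\|c\|_2^2$. The second assertion is the dual form of this bound.
\end{proof}

Let $V\subset\FF^g$ be a subspace with a chosen basis $v_1,\dots,v_{2j}$.
Define
\[
(H_Vf)(y)=q^{-j}\sum_{a\in\FF^{2j}}e(a_1a_2+\dots+a_{2j-1}a_{2j})\,
f\Bigl(y+\sum_ia_iv_i\Bigr).
\]
Summing over $a$ shows that $H_V$ multiplies the Fourier transform of $f$ by
\begin{equation}\label{mult}
e\Bigl(\sum_{i=1}^j(\xi\cdot v_{2i-1})(\xi\cdot v_{2i})\Bigr).
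\end{equation}
So $H_V$ is symmetric and orthogonal. If $f$ vanishes on a coset of $V$ except
at one point $v$, then $(H_Vf)^2=f(v)^2/|V|$ throughout that coset.

The subspaces $V_x$ and $W_{r,b}$ have even dimension, and we fix a basis of
each. For a real function $z$ on $A\times\FF^g$, put
$z_x(v)=\langle\phi_x,z(\cdot,v)\rangle$. Write points of $\FF^g$ as $(b,y)$
with $b\in\FF^d$ and $y\in\FF^{g-d}$. Define
$U:\RR^{A\times\FF^g}\to\RR^{X\times\FF^g}$ by
\[
(Uz)(x,b,\cdot)=H_{W_{r(x),b}}\bigl[(H_{V_x}z_x)(b,\cdot)\bigr].
\]
By Lemma~\ref{cone},
\begin{equation}\label{tight}
U^{\mathsf T}U=RI.
\end{equation}
Regard $W_{r,b}$ as the subspace $\{0\}\times W_{r,b}$ of $\FF^g$. It meets
$V_x$ only in $0$. The row of $U$ with index $(x,b,y)$ is
\begin{equation}\label{row}
\phi_x\otimes H_{V_x}H_{W_{r(x),b}}1_{\{(b,y)\}}.
\end{equation}
Hence the entries of $U$ have modulus at most $1$. Since $|X|\le q^{t/2}$ by
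\eqref{gt}, each row and column has at most $|X|q^{d+Rt}\le q^{2Rt}$ nonzero
entries. It follows that
\begin{equation}\label{local}
\|U^{\mathsf T}w\|_p\le q^{2Rt}\|w\|_p\qquad(p=0,1,\infty),
\end{equation}
where $\|w\|_0$ is the number of nonzero entries of $w$.

\begin{lem}\label{level}
If $\|w\|_0\le q^{g-R^3t}$, then
\[
\|U^{\mathsf T}w\|_2\le5\|w\|_2
+2\sqrt R\,q^{-t/8}\bigl(\|w\|_1\|w\|_\infty\bigr)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume $U^{\mathsf T}w\ne0$. Let $z$ be the unit vector in this
direction, so that $\|U^{\mathsf T}w\|_2=\langle w,Uz\rangle$. Put
$\mu(v)=\|z(\cdot,v)\|_2^2$. Then $\|\mu\|_1=1$, and
$\delta(\mu)\le q^{-3R^2t}$ by \eqref{local}. We approximate $Uz$ in two
steps.

First, let $B(v)$ be as in Lemma~\ref{first}. Put $f_x(v)=z_x(v)$ if
$x\notin B(v)$ and $z_x(v)^2\ge\mu(v)/|X|$, and put $f_x(v)=0$ otherwise. By
Lemma~\ref{cone}, the sum $\sum_{x\in B(v)}z_x(v)^2$ is at most $4\mu(v)$ when
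$|B(v)|\le h^2$, and at most $R\mu(v)$ always. The terms with
$z_x(v)^2<\mu(v)/|X|$ sum to at most $1$. Lemma~\ref{first} therefore gives
\begin{equation}\label{err1}
\sum_x\|z_x-f_x\|_2^2\le4+1+1=6.
\end{equation}
If $f_x(v)\ne0$, then $v$ is the strict maximum of $\mu$ on $v+V_x$. Thus
$f_x$ has at most one nonzero value on each coset of $V_x$. For
$y\in\FF^{g-d}$, let $\mu_x(y)$ be the maximum of $f_x^2$ on $(0,y)+V_x$. Then
$\|\mu_x\|_1=\|f_x\|_2^2$ and
$\delta(\mu_x)\le q^d\delta(\mu)\le q^{-2R^2t}$. Moreover,
\begin{equation}\label{slices}
(H_{V_x}f_x)(b,y)^2=q^{-d}\mu_x(y+\Gamma_xb).
\end{equation}
So the slices with different $b$ have the same magnitudes up to translation.
This is what allows $b$ to serve as the random index in Lemma~\ref{second}.

Second, obtain $f_{x,b}$ from $(H_{V_x}f_x)(b,\cdot)$ by keeping one entry of
largest modulus in each coset of $W_{r(x),b}$ and setting the others to zero.
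The loss is invariant under translation. By \eqref{slices} and
Lemma~\ref{second}, the squares of all the discarded entries sum to
\begin{equation}\label{err2}
\sum_xq^{-d}\sum_b\loss(\mu_x,W_{r(x),b})
\le\frac1R\sum_x\|f_x\|_2^2\le1.
\end{equation}
Define $\psi(x,b,\cdot)=H_{W_{r(x),b}}f_{x,b}$. By \eqref{err1} and
\eqref{err2},
\[
\|Uz-\psi\|_2\le\sqrt6+1<4,\qquad\|\psi\|_2^2\le R.
\]

Each nonzero entry of $\psi$ comes from a unique pair $(x,v)$ with
$f_x(v)\ne0$. At most $q^{d+r(x)t}$ entries come from that pair, and each has
square $q^{-d-r(x)t}f_x(v)^2$. Furthermore,
\begin{equation}\label{range}
q^{-t/2}\mu(v)\le\mu(v)/|X|\le f_x(v)^2\le\mu(v).
\end{equation}
Let $\lambda>0$. Call an entry of $\psi$ \emph{small} if its modulus is at
most $\lambda q^{-t/8}$, \emph{large} if its modulus is at least
$\lambda q^{t/8}$, and \emph{medium} otherwise. Suppose that two entries come
from $(x,v)$ and $(x',v)$ with $r(x)<r(x')$. By \eqref{range}, the ratio of
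their squares is at least $q^{t/2}$, so they are not both medium. For each
$v$, the medium entries therefore involve only one value of $r(x)$. By the
first part of Lemma~\ref{cone}, the squares of all medium entries sum to at
most $\sum_v\mu(v)=1$.

The moduli of the large entries sum to at most $R\lambda^{-1}q^{-t/8}$. Adding
the contributions of $Uz-\psi$ and of the medium, small and large entries, we
find
\[
\langle w,Uz\rangle\le4\|w\|_2+\|w\|_2+\lambda q^{-t/8}\|w\|_1
+R\lambda^{-1}q^{-t/8}\|w\|_\infty.
\]
Take $\lambda=(R\|w\|_\infty/\|w\|_1)^{1/2}$.
\end{proof}

Lemma~\ref{level} also holds for a direct sum of copies of $U$. To see this,
apply it to each block $w^{(j)}$ of $w$, and use the triangle inequality in
$\ell_2$ together with
$\sum_j\|w^{(j)}\|_1\|w^{(j)}\|_\infty\le\|w\|_1\|w\|_\infty$. Relations
\eqref{tight} and \eqref{local} extend to direct sums as well.

\section{The proof of Lemma~\ref{main}}\label{sec:main}

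For $1\le i\le k$, put
\[
t_i=(32R)^{i+1},\qquad g_i=\ell-(k-i)d.
\]
These pairs satisfy \eqref{gt}, by the choice of $k$ and by \eqref{sizes}. For
$0\le i\le k$, let $\Omega_i=A^i\times X^{k-i}\times\FF^\ell$. Define
$U_i:\RR^{\Omega_i}\to\RR^{\Omega_{i-1}}$ to be the operator $U$ with
parameters $g_i,t_i$, acting on the $i$-th factor $A$ and the last $g_i$
coordinates of $\FF^\ell$, with all other indices held fixed. Set
\[
\Phi=\mathcal F\,U_k^{\mathsf T}\cdots U_1^{\mathsf T},
\]
where $\mathcal F$ is the Fourier transform in the variable from $\FF^\ell$,
with kernel $q^{-\ell/2}e(\xi\cdot v)$. Property (ii) follows from
\eqref{tight}.

To verify (i), fix $\omega=(x_1,\dots,x_k,\alpha)$. Let $b_i\in\FF^d$ consist
of the coordinates of $\alpha$ in positions $(k-i)d+1,\dots,(k-i+1)d$. We
claim that $U_i^{\mathsf T}\cdots U_1^{\mathsf T}1_{\{\omega\}}$ has the form
\[
\phi_{x_1}\otimes\dots\otimes\phi_{x_i}\otimes
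1_{\{(x_{i+1},\dots,x_k)\}}\otimes f_i,
\]
where every point in the support of $f_i$ agrees with $\alpha$ in its first
$(k-i)d$ coordinates. This holds for $i=0$ with $f_0=1_{\{\alpha\}}$. If it
holds for $i-1$, then the index $b$ in the definition of $U_i$ equals $b_i$
throughout the support of $f_{i-1}$. By \eqref{row}, the claim holds for $i$
with
\[
f_i=H_{V_{x_i}}H_{W_{r(x_i),b_i}}f_{i-1},
\]
where the subspaces are those of $U_i$, placed in the last $g_i$ coordinates.
By \eqref{mult}, the Fourier transform of $f_k$ is
$q^{-\ell/2}e(Q_\omega(\xi)+\alpha\cdot\xi)$, where the quadratic form
$Q_\omega$ is determined by the $x_i$ and $b_i$. Since each $\phi_x$ has
entries $\pm h^{-3/2}$, we obtain (i). All the index sets have size $O(n)$, and
the formulas can be evaluated in time $n^{O(1)}$.

It remains to prove (iii). Let $w_0=1_S$ and $w_i=U_i^{\mathsf T}w_{i-1}$.
Since $2R(t_1+\dots+t_{i-1})\le t_i/15$, repeated use of \eqref{local} gives
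\begin{equation}\label{growth}
\|w_{i-1}\|_0\le q^{t_i/15}s,\qquad
\bigl(\|w_{i-1}\|_1\|w_{i-1}\|_\infty\bigr)^{1/2}\le q^{t_i/15}|S|^{1/2}.
\end{equation}
Let $j$ be the largest index in $\{1,\dots,k\}$ such that
$s\le q^{\ell-2R^3t_j}$, with $j=0$ if there is none. For $1\le i\le j$, the
first inequality in \eqref{growth} implies $\|w_{i-1}\|_0\le q^{g_i-R^3t_i}$,
because $kd+t_i\le R^3t_i$. Lemma~\ref{level} and the second inequality then
give
\[
\|w_i\|_2\le5\|w_{i-1}\|_2+2\sqrt R\,q^{-t_i/8+t_i/15}|S|^{1/2}
\le5\|w_{i-1}\|_2+|S|^{1/2}.
\]
Hence $\|w_j\|_2\le6^j|S|^{1/2}$. Using \eqref{tight} for the other $k-j$
steps, and $36^j\le36^\kappa\le R^6$, we get
\begin{equation}\label{almost}
\|\Phi1_S\|_2^2\le R^6\,mR^{-j}\,|S|.
\end{equation}
If $j<k$, then $s>q^{\ell-2R^3t_{j+1}}$, and \eqref{sizes} gives
\[
\log(2n/s)\le R^3+\tfrac12R^4t_{j+1}\le R^4(32R)^{j+2}\le R^{12+j}.
\]
If $j=k$, then $\log(2n/s)\le L+1\le R^{12+j}$ by \eqref{msize}. In both cases
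(iii) follows from \eqref{almost}. This completes the proof of
Lemma~\ref{main}, and with it the proofs of Theorems \ref{thmT}
and~\ref{thmM}.

\begin{remark}
Up to factors $R^{O(1)}$, our estimate for $\beta_M(s)$ is $\sqrt{nm}$ when $s$
is close to $n$, and $\sqrt{n/m}$ at most of the other $\log n$ scales. The two
contributions balance when $m$ is about $\log n$, which accounts for the
exponent $1/2$ in Theorem~\ref{thmT}.
\end{remark}

\section{Doubly regular tournaments with a good ranking}\label{sec:drt}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The notation of the preceding sections is no longer in force. Let $q=3^r$, let
$\eta$ be the quadratic character of $\FF_q$ with $\eta(0)=0$, and let
$\psi(x)=\zeta^{\tr x}$, where $\zeta=\exp(2\pi i/3)$. Since $r$ is odd,
$\eta(-1)=-1$. The Gauss sum $g=\sum_x\eta(x)\psi(x)$ has modulus $\sqrt q$.

Let $\sigma:\FF_q\to\{\pm1\}$ satisfy $\sigma(0)=1$ and $\sigma(-c)=-\sigma(c)$
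for $c\ne0$. It will be specified later. Define
\[
f(x,y,z)=\begin{cases}
\eta(z)\,\sigma\bigl((xz-y^2)/z^2\bigr)&\text{if }z\ne0,\\
\eta(y)&\text{if }z=0,\ y\ne0,\\
\eta(x)&\text{if }y=z=0.
\end{cases}
\]
Then $f(\lambda v)=\eta(\lambda)f(v)$, so $T(v,v')=f(v-v')$ is a tournament on
$\FF_q^3$. Up to a change of coordinates, this is Muzychuk's construction
\cite{Mu}.

We need the values of $\hat f(a,b,c)=\sum f(x,y,z)\psi(ax+by+cz)$. The lines
through the origin are represented by $(w+y^2,y,1)$, $(x,1,0)$ and $(1,0,0)$.
Summing along each line gives
\[
g^{-1}\hat f(a,b,c)=\sum_{w,y}\sigma(w)\eta(ay^2+by+c+aw)
+\sum_x\eta(ax+b)+\eta(a).
\]
For $a\ne0$, the sum of $\eta(ay^2+by+c+aw)$ over $y$ is $(q-1)\eta(a)$ if the
discriminant vanishes, and $-\eta(a)$ otherwise. Since $\sum_w\sigma(w)=1$,
\begin{equation}\label{fhat}
\frac{\hat f(a,b,c)}{gq}=\begin{cases}
\eta(a)\,\sigma\bigl((b^2-4ac)/(4a^2)\bigr)&\text{if }a\ne0,\\
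\eta(b)&\text{if }a=0,\ b\ne0,\\
\eta(c)&\text{if }a=b=0.
\end{cases}
\end{equation}
Thus $|\hat f|^2=n$ away from the origin and $\hat f(0)=0$, so $T$ is doubly
regular.

Identify $\FF_q$ with $\FF_3^r$ by means of a basis, and order it
lexicographically, with $0<1<2$. Consider the subtournament on the vertices
$(x,y,z)$ with $\tr x=0$. Rank it by increasing $z$, ordering the $q^2/3$
vertices with each given $z$ so that the arcs among them make a nonnegative
contribution. The remaining arcs contribute
\[
\Sigma=\frac{q^2}3\sum_{z<z'}K(z-z'),\qquad
K(z)=\sum_{\tr x=0}\sum_yf(x,y,z).
\]
Ranking by decreasing $z$ replaces $\Sigma$ by $-\Sigma$. As $F$ does not
increase when vertices are deleted, $F(T)\ge|\Sigma|$.

By \eqref{fhat},
\[
\sum_zK(z)\psi(cz)=\frac13\sum_{a\in\FF_3}\hat f(a,0,c)
=\frac{gq}3\bigl(\eta(c)+\sigma(-c)-\sigma(c)\bigr).
\]
Put $H(c)=\sum_{z<z'}\psi(c(z'-z))$, so that $H(-c)=\overline{H(c)}$. Fourier
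inversion, followed by pairing $c$ with $-c$, gives
\begin{equation}\label{Sigma}
|\Sigma|=\frac{q^{5/2}}9\Bigl|\sum_{c\ne0}
\bigl(\eta(c)-2\sigma(c)\bigr)\Imag H(c)\Bigr|.
\end{equation}
Write $\psi(cz)=\zeta^{c_1z_1+\dots+c_rz_r}$, using the dual basis for $c$.
Sorting the pairs $z<z'$ by the first coordinate in which they differ, we
obtain
\[
H(c)=\sum_{\substack{1\le j\le r\\c_{j+1}=\dots=c_r=0}}
3^{j-1}9^{r-j}\bigl(2\zeta^{c_j}+\zeta^{2c_j}\bigr).
\]
If $c_j$ is the last nonzero coordinate of $c$, it follows that
$|\Imag H(c)|=\frac{\sqrt3}2\,3^{2r-j-1}$. There are $2\cdot3^{j-1}$ such $c$.
Hence $\sum_{c\ne0}|\Imag H(c)|=\sqrt3\,rq^2/9$.

Finally, for $c\ne0$ take $\sigma(c)$ to be the sign of $\Imag H(c)$, which is
an odd function of $c$. Each term of the sum in \eqref{Sigma} is then at most
$-|\Imag H(c)|$. Therefore
\[
F(T)\ge\frac{\sqrt3}{81}\,rq^{9/2}
=\frac{\sqrt3}{81\log27}\,n^{3/2}\log n
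\ge\frac{n^{3/2}\log n}{250}.\qedhere
\]
\end{proof}

\end{document}
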